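\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Measurable trisections of the sphere]{Perfect matchings, hidden symmetries and measurable trisections of the sphere}
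\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Wagon's question whether the two-sphere can be partitioned into three congruent Lebesgue measurable sets. We construct three rotations generating a dense subgroup of $\SO$ and a measurable set whose three images partition the sphere with two points removed. For the same rotations, the integer-valued version of the problem has a bounded measurable solution on the whole sphere. In the opposite direction, we prove that an exact measurable partition is impossible if two of the rotations differ by an element of order three, and also if the partition is symmetric and the symmetry group of a piece is smaller than that of the partition. The question in full generality is not settled here.
\end{abstract}
\maketitle

\section*{Introduction}

Robinson \cite{Rob47} showed that the sphere $\Sph$ can be partitioned into three sets which are congruent under rotations. Like Hausdorff's paradox \cite{Hau14}, his construction chooses a point from every orbit of a countable group. Mycielski \cite{Myc57} asked whether such divisions can be obtained without the Axiom of Choice, and Wagon asked whether the three pieces can be Lebesgue measurable (\cite[Question~4.15]{Wag85}, \cite[Question~5.15]{TW16}). Three lunes of angle $2\pi/3$ partition the sphere except for its two poles, so the difficulty lies in covering \emph{every} point.

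The closest earlier work is that of Conley, Greb\'ik and Pikhurko \cite{CGP}. They proved that the rotations in a measurable division can neither be generic nor generate a finite group. The two obstructions are of different kinds. For generic rotations $\gamma_1,\gamma_2,\gamma_3$, spherical harmonics show that the equation $\sum_i f\circ\gamma_i^{-1}=1$ has no non-constant solution in $L^2(\Sph)$, although there is a division into pieces with the property of Baire (see also \cite{CMU20}). For a finite group, there is an orbit whose cardinality is not divisible by three. This suggests a route to a negative answer, namely to show that one of these two obstructions is present for every triple of rotations.

Our first result shows that this route is closed: there are triples for which both obstructions vanish.

\begin{thmx}\label{Thm:A}
There are rotations $\gamma_1=1,\gamma_2,\gamma_3$ which generate a dense subgroup of $\SO$, and a point $N\in\Sph$, such that the following hold.
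\begin{enumerate}
\item There is a Lebesgue measurable set $A$ such that $\gamma_1A,\gamma_2A,\gamma_3A$ partition $\Sph\setminus\{N,-N\}$.
\item There is a function $\tilde f\colon\Sph\to\{-1,0,1,2\}$, equal to $1_A$ outside a countable set, such that $\sum_{i=1}^3\tilde f(\gamma_i^{-1}x)=1$ for every $x\in\Sph$.
\end{enumerate}
\end{thmx}

The rotations defining the lunes have a common axis, and the two points of that axis already rule out an integer-valued solution as in (2). The group in Theorem~\ref{Thm:A} has no finite orbit at all. We are not aware of an earlier example of three rotations generating a dense group for which a measurable division exists even up to a null set.

The set $A$ is a fundamental domain for a rotation $\rho$ of order three which has a hidden symmetry: it is invariant under a half-turn $\sigma$ about a different axis. Such a set is the same thing as a perfect matching in a forest of $3$-regular trees. We find a measurable one by the augmenting path method of Lyons and Nazarov \cite{LN11} and Cs\'oka and Lippner \cite{CL17}, using the spectral gap theorem of Bourgain and Gamburd \cite{BG08}. The use of spectral gap and measurable matchings for problems on the sphere is due to Grabowski, M\'ath\'e and Pikhurko \cite{GMP22}.

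In view of (2) one may hope to repair the two missing points. We find a third obstruction, a non-linear one, which prevents this. It applies to a much larger family of triples.

\begin{thmx}\label{Thm:B}
Let $\gamma_1,\gamma_2,\gamma_3\in\SO$, and suppose that $\gamma_i^{-1}\gamma_j$ has order three for some $i,j$. Then there is no Lebesgue measurable set $A$ such that $\gamma_1A,\gamma_2A,\gamma_3A$ partition $\Sph$.
\end{thmx}

One can try to avoid Theorem~\ref{Thm:B} by giving the partition more symmetries, which allows other choices of the three rotations. Suppose that a finite group $F$ permutes the pieces transitively and that a finite group $K$ preserves one piece and contains its stabilizer in $F$. In spherical harmonics of large degree $\ell$, this amounts to about $(2\ell+1)/\abs{F}$ linear equations in about $(2\ell+1)/\abs{K}$ unknowns. So $\abs{K}<\abs{F}$ is the range in which a dimension count produces solutions, and it contains the pair $F=\langle\rho\rangle$, $K=\langle\sigma\rangle$ above. Our last result excludes this whole range.

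\begin{thmx}\label{Thm:C}
Suppose that $\Sph$ is partitioned into three Lebesgue measurable sets which are congruent under rotations. Let $F$ be the group of rotations which permute the three pieces modulo null sets, and let $K$ be the group of rotations which preserve the first piece modulo null sets. Then $F$ and $K$ are finite, and if $F$ is transitive on the pieces, then $\abs{K}\geq\abs{F}$.
\end{thmx}

Theorem~\ref{Thm:C} is deduced from Theorem~\ref{Thm:Algebraic}, which holds for arbitrary pieces and extends the finite group obstruction of \cite{CGP} to a family of infinite groups.

We stress that these results do not answer Wagon's question. They answer it negatively for the classes in Theorems~\ref{Thm:B} and~\ref{Thm:C}, and Theorem~\ref{Thm:A} shows that a complete negative answer cannot rest on almost everywhere arguments and linear relations alone. The remaining non-generic triples are left open.

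The paper is organized as follows. In section~\ref{sec:Prelim} we rewrite the problem as a functional equation and show that a piece has only finitely many symmetries. Section~\ref{sec:Matchings} contains the matching construction and the proof of Theorem~\ref{Thm:A}. In section~\ref{sec:Poles} we study the orbits of the poles of rotations of order three, and we prove Theorems~\ref{Thm:B} and~\ref{Thm:C}.

\section{Preliminaries on trisections}\label{sec:Prelim}

We write $\mu$ for the rotation invariant probability measure on $\Sph$, and \emph{measurable} means Lebesgue measurable. The cyclic and dihedral rotation groups of orders $m$ and $2m$ are denoted by $C_m$ and $D_m$. We use the classification of the closed subgroups of $\SO$: a proper closed subgroup either preserves a line or is isomorphic to $A_4$, $S_4$ or $A_5$, and the finite ones which preserve a line are the groups $C_m$ and $D_m$.

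\subsection{The trisection equation}

Put $t_i=\gamma_i^{-1}$ and $f=1_A$. The sets $\gamma_iA$ partition $\Sph$ if and only if
\begin{equation}\label{eq:general}
f(t_1x)+f(t_2x)+f(t_3x)=1\qquad\text{for all }x\in\Sph .
\end{equation}

\begin{defi}
A \emph{solution} for a triple $(t_1,t_2,t_3)$ of rotations is a function $f\colon\Sph\to\{0,1\}$ satisfying \eqref{eq:general}. No measurability is assumed unless it is mentioned.
\end{defi}

If $f$ is a solution for $(t_i)$ and $g,h\in\SO$, then $f\circ g$ is a solution for $(g^{-1}t_ih)$. In particular, we can always pass to a triple $(1,a,b)$ with $a=t_2t_1^{-1}$, for which the equation reads
\begin{equation}\label{eq:normal}
f(x)+f(ax)+f(bx)=1\qquad\text{for all }x\in\Sph .
\end{equation}
We will often use its consequence that $f(x)$ and $f(ax)$ are never both equal to $1$.

The following is contained in \cite{CGP} in the case of a finite group. We include a short argument.

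\begin{lem}\label{Lem:Finite}
If $t_1,t_2,t_3$ lie in a finite group, or preserve a common line, then there is no solution.
\end{lem}
\begin{proof}
Summing \eqref{eq:general} over a finite invariant set $Z$ shows that $3$ divides $\abs{Z}$. An invariant line gives an invariant set of two points. In a finite rotation group, a Sylow $3$-subgroup is cyclic, so it fixes a point. The orbit of this point has cardinality prime to $3$.
\end{proof}

\subsection{Symmetries of a piece}

For a measurable set $A\subseteq\Sph$ let
$$K(A)=\{g\in\SO\mid \mu(gA\mathbin{\triangle}A)=0\}.$$
This is a closed subgroup, since $\SO$ acts continuously on $L^1(\Sph)$.

\begin{lem}\label{Lem:Zonal}
If $A$ is measurable and $\gamma_1A,\gamma_2A,\gamma_3A$ partition $\Sph$, then $K(A)$ is finite.
\end{lem}
\begin{proof}
Note that $\mu(A)=1/3$. If $K(A)$ is infinite, it contains all rotations about some unit vector $u$. Then there is a Borel function $\varphi\colon[-1,1]\to\{0,1\}$ with $1_{\gamma_iA}(x)=\varphi(x\cdot u_i)$ almost everywhere, where $u_i=\gamma_iu$. The vectors $u_i$ are distinct, because the pieces are disjoint. If $u_1=-u_2$, say, then $\gamma_3A$ is invariant modulo null sets under the rotations about both $u_1$ and $u_3\neq\pm u_1$. These generate $\SO$, which contradicts $\mu(A)=1/3$. So the vectors $u_i$ are pairwise linearly independent.

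Let $\Omega$ be the complement of the great circles passing through two of the $u_i$, and let $x\in\Omega$. For $i\neq j$, the map $y\mapsto(y\cdot u_i,\,y\cdot u_j)$ is a local diffeomorphism at $x$. As $\gamma_iA\cap\gamma_jA=\emptyset$, we get $\varphi(s)\varphi(t)=0$ for almost all $(s,t)$ in a rectangle around $(x\cdot u_i,\,x\cdot u_j)$. Hence $\varphi$ vanishes almost everywhere near $x\cdot u_i$ or near $x\cdot u_j$. It follows that $\varphi$ vanishes almost everywhere near at least two of the three numbers $x\cdot u_i$, and is then almost everywhere equal to $1$ near the third.

For $0<\abs{t}<1$, the circle $\{x\mid x\cdot u_1=t\}$ is not a great circle, so it meets $\Omega$. Thus $\varphi$ is almost everywhere constant near every such $t$, and hence on each of $(-1,0)$ and $(0,1)$. This gives $\mu(A)\in\{0,1/2,1\}$, a contradiction.
\end{proof}

\section{Perfect matchings}\label{sec:Matchings}

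In this section we prove Theorem~\ref{Thm:A}. Fix an angle $\theta\in(0,\pi/2)$ such that $t=\sqrt3\cos\theta$ is algebraic but not an algebraic integer, for instance $\theta=\pi/4$. Let $\rho$ be the rotation by $2\pi/3$ about $N=(0,0,1)$, let $\sigma$ be the half-turn about $(\sin\theta,0,\cos\theta)$, and put $\Gamma=\langle\rho,\sigma\rangle$.

\subsection{The group and its spectral gap}

Groups of this form go back to Hausdorff \cite{Hau14}. We need one with algebraic entries, so we include a proof of the following.

\begin{lem}\label{Lem:FreeProduct}
The group $\Gamma$ is the free product $\langle\rho\rangle*\langle\sigma\rangle$. In particular, it is dense in $\SO$.
\end{lem}
\begin{proof}
We can choose lifts $p,q\in\SU$ of $\rho,\sigma$ with $\tr p=1$, $\tr q=0$ and $\tr pq=t$. Every non-trivial element of the abstract free product is conjugate to $\rho^{\pm1}$, to $\sigma$, or to a word $\rho^{\pm1}\sigma\cdots\rho^{\pm1}\sigma$ with $n\geq1$ occurrences of $\sigma$. So it suffices to show that the corresponding word $w(p,q)$ does not have trace $\pm2$.

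By the Fricke trace identities \cite{Hor72}, the trace of a word in two matrices of determinant one is an integer polynomial in their traces and the trace of their product. We may therefore replace $p,q$ by
$$p=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad q=\begin{pmatrix}0&\lambda\\-\lambda^{-1}&0\end{pmatrix},\qquad\text{where }\lambda+\lambda^{-1}=t.$$
There is a non-archimedean absolute value on $\Q(\lambda)$ with $\abs{t}>1$. After exchanging $\lambda$ and $\lambda^{-1}$ if necessary, we have $\abs{\lambda}>1$. The matrices $\lambda^{-1}pq$ and $\lambda^{-1}p^{-1}q$ have entries in the valuation ring, and they reduce to
$$\begin{pmatrix}0&0\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1\\0&-1\end{pmatrix}.$$
Every product of these two has trace $\pm1$. Hence $\abs{\tr w(p,q)}=\abs{\lambda}^n>1\geq\abs{2}$.

Finally, proper closed subgroups of $\SO$ are virtually abelian, and $\Gamma$ is not.
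\end{proof}

We will use the following theorem of Bourgain and Gamburd \cite[Theorem~1]{BG08}: if finitely many elements of $\SU$ have algebraic entries and freely generate a non-abelian free group, then they have a spectral gap on $L^2(\SU)$. In particular, they have no almost invariant unit vectors of mean zero in $L^2(\Sph)$.

Let $E=(1+\rho+\rho^2)/3$ be the orthogonal projection of $L^2(\Sph)$ onto the $\rho$-invariant functions, and let $P=E\sigma E$.

\begin{lem}\label{Lem:Gap}
The restriction of $P$ to the functions of mean zero has norm $\kappa<1$.
\end{lem}
\begin{proof}
The operator $P$ is self-adjoint. If the norm were $1$, there would be $\rho$-invariant unit vectors $\varphi_n$ of mean zero and a fixed sign such that $\norm{\sigma\varphi_n\mp\varphi_n}\to0$. These vectors are almost invariant under $\rho$ and $\sigma\rho\sigma$. By Lemma~\ref{Lem:FreeProduct}, the group $\langle\rho,\sigma\rho\sigma\rangle\cong C_3*C_3$ contains a free group of rank two. Its generators lift to free generators in $\SU$ with algebraic entries, so this contradicts the theorem above.
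\end{proof}

\subsection{A measurable perfect matching}

Let $X\subseteq\Sph$ be the set of points with trivial stabilizer in $\Gamma$. It is invariant and has countable complement. Consider the Borel graph $\mathcal G$ whose vertices are the $\langle\rho\rangle$-orbits in $X$ and whose edges are the pairs $\{x,\sigma x\}$, where such a pair joins the orbit of $x$ to the orbit of $\sigma x$. By Lemma~\ref{Lem:FreeProduct}, every component of $\mathcal G$ is a $3$-regular tree.

Let $\nu$ be the image of $\mu$ on the vertex set. Since $\Gamma$ preserves $\mu$, every Borel partial bijection which moves vertices within their components preserves $\nu$. The operator $P$ averages a function over the three neighbours of a vertex. A perfect matching of $\mathcal G$ is the same thing as a $\sigma$-invariant subset of $X$ which meets every $\langle\rho\rangle$-orbit exactly once.

The next proposition is a special case of the results of \cite{CL17}. As $\mathcal G$ has no cycles, the argument of \cite{LN11} for bipartite graphs applies with a small change, and we give it in full.

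\begin{prop}\label{Prop:Matching}
There is a $\Gamma$-invariant conull Borel set $X_0\subseteq X$ over which $\mathcal G$ has a Borel perfect matching.
\end{prop}
\begin{proof}
Let $W$ be a Borel set of vertices with $\alpha=\nu(W)>0$, and let $\mathcal N(W)$ be the set of its neighbours. The function $P1_W$ has integral $\alpha$ and is supported in $\mathcal N(W)$. By Lemma~\ref{Lem:Gap} it satisfies $\norm{P1_W}^2\leq\alpha^2+\kappa^2\alpha(1-\alpha)$. So the Cauchy--Schwarz inequality gives
$$\nu(\mathcal N(W))\geq\frac{\alpha}{\alpha+\kappa^2(1-\alpha)}\geq\alpha .$$
If $W$ is independent, it is disjoint from $\mathcal N(W)$, whence $\alpha\leq1/2$ and
\begin{equation}\label{eq:expansion}
\nu(\mathcal N(W))\geq\beta\,\nu(W),\qquad\text{where }\beta=\frac{2}{1+\kappa^2}>1 .
\end{equation}

Recall that an \emph{augmenting path} for a matching $M$ is a path between two unmatched vertices whose edges lie alternately outside and inside $M$. An alternating walk never backtracks, so in $\mathcal G$ it is automatically a path.

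\smallskip
\emph{Step 1. If a Borel matching $M$ has no augmenting path of length at most $4n+1$, then its set $W_0$ of unmatched vertices has measure at most $\beta^{-n}$.}

Let $W_j\supseteq W_0$ be the set of endpoints of alternating paths of even length at most $2j$ which start in $W_0$. We claim that $W_j$ is independent for $j\leq n$. Suppose that $x,y\in W_j$ are adjacent, with corresponding paths $\pi_x$ and $\pi_y$. If $xy\notin M$, then $\pi_x$, the edge $xy$ and the reverse of $\pi_y$ form an augmenting path of length at most $4j+1$. If $xy\in M$, then both $\pi_x$ and $\pi_y$ end with this edge, and gluing them along it gives an augmenting path of length at most $4j-1$. This proves the claim.

Now let $j<n$ and $y\in\mathcal N(W_j)$, with a neighbour $x\in W_j$. Then $y\notin W_0$, so $y$ is matched. Its partner is either $x$, or the endpoint of the path $\pi_x$ extended by two edges. In both cases it lies in $W_{j+1}$. Since $M$ preserves $\nu$, we get $\nu(W_{j+1})\geq\beta\,\nu(W_j)$ from \eqref{eq:expansion}. Hence $\beta^n\nu(W_0)\leq\nu(W_n)\leq 1$.

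\smallskip
\emph{Step 2. Let $M$ be a Borel matching with unmatched set $U$, and let $L\geq1$. There is a Borel matching with no augmenting path of length at most $L$, which differs from $M$ on a set of vertices of measure at most $(L+1)\nu(U)$.}

This is the procedure of Elek and Lippner \cite{EL10}. A Borel graph of bounded degree has a finite Borel proper colouring \cite{KST99}. So the paths of length at most $L$ can be coloured in a Borel way with finitely many colours, such that paths of the same colour are vertex-disjoint. Run cyclically through the colours infinitely often, and at each step flip all currently augmenting paths of the current colour. A flip matches two vertices of $U$, and they stay matched. So every vertex of $U$ is an endpoint of at most one flipped path. This gives the bound on the measure, and it shows that each edge is flipped only finitely often. The limit is a Borel matching. It has no augmenting path of length at most $L$, since such a path would have been flipped at a late step.

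\smallskip
\emph{Step 3.} Start with the empty matching $M_0$, and obtain $M_n$ from $M_{n-1}$ by Step~2 with $L=4n+1$. By Step~1, the matching $M_n$ leaves a set of measure at most $\beta^{-n}$ unmatched, and it differs from $M_{n-1}$ on a set of measure at most $(4n+2)\beta^{-(n-1)}$. Both bounds are summable. By the Borel--Cantelli lemma, almost every vertex is eventually matched to a fixed partner. Removing the components of the exceptional vertices gives $X_0$.
\end{proof}

\subsection{The remaining orbits}

Let $\mathcal T$ be the $3$-regular tree with vertices $\langle\rho\rangle g$, edges $\langle\sigma\rangle g$ and half-edges $g$, for $g\in\Gamma$. The group $\Gamma$ acts on $\mathcal T$ from the right. If $z\in\Sph$ has stabilizer $\Lambda$, then the map $g\mapsto gz$ identifies the functions on the orbit $\Gamma z$ with the $\Lambda$-invariant functions on the half-edges of $\mathcal T$.

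The group $\Lambda$ consists of rotations about one axis, so it is abelian. By the Kurosh subgroup theorem it is trivial, infinite cyclic, or conjugate to $\langle\sigma\rangle$ or to $\langle\rho\rangle$. The last case occurs exactly on the orbits of $N$ and $-N$. These two orbits are distinct, since a rotation taking $N$ to $-N$ inverts $\rho$, and $\rho$ is not conjugate to $\rho^{-1}$ in $\Gamma$.

We call a tree a \emph{branch} if it is rooted and every vertex has two children. A branch has a perfect matching: proceed outwards from the root and match every vertex which is still free to one of its children.

\begin{lem}\label{Lem:Orbits}
Every $\Gamma$-orbit in $\Sph$ contains a $\sigma$-invariant subset which avoids $\pm N$ and meets exactly once each $\langle\rho\rangle$-orbit in it other than $\{N\}$ and $\{-N\}$.
\end{lem}
\begin{proof}
Outside the orbits of $\pm N$ we need a $\Lambda$-invariant perfect matching of $\mathcal T$. If $\Lambda$ is trivial or has order two, choose an edge which it preserves, and put this edge into the matching. If $\Lambda$ is infinite cyclic, it acts by translations along a line in $\mathcal T$, and we match each vertex of that line to its neighbour off the line. On the orbits of $\pm N$ we take $z=\pm N$, so that $\Lambda=\langle\rho\rangle$ fixes a vertex $o$, which we leave unmatched.

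In every case the other vertices form a union of branches, which are permuted freely by $\Lambda$. Match one branch from each $\Lambda$-orbit and extend equivariantly.
\end{proof}

\begin{lem}\label{Lem:Integer}
On each of the orbits $\Gamma N$ and $\Gamma(-N)$ there is a function $\tilde f$ with values in $\{-1,0,1,2\}$ such that $\tilde f(x)+\tilde f(\rho x)+\tilde f(\sigma\rho^2x)=1$ for every $x$ in the orbit.
\end{lem}
\begin{proof}
Put $y=\rho^2x$ and $s(y)=\tilde f(y)+\tilde f(\rho y)+\tilde f(\rho^2y)$. The equation becomes
\begin{equation}\label{eq:defect}
\tilde f(\sigma y)=\tilde f(y)+1-s(y).
\end{equation}
Call a vertex of $\mathcal T$ even or odd according to its distance from the fixed vertex $o$. We label the half-edges subject to three rules:
\begin{enumerate}[(i)]
\item the labels at an even vertex lie in $\{-1,0,1\}$ and have sum $0$;
\item the labels at an odd vertex lie in $\{0,1,2\}$ and have sum $2$;
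\item along every edge, the label at the odd end exceeds the label at the even end by $1$.
\end{enumerate}
These rules imply \eqref{eq:defect}. Put the labels $0,0,0$ at $o$. Rule (iii) takes an admissible label at one end of an edge to an admissible label at the other end, and one admissible label at a vertex can always be completed to an admissible triple. So the labelling extends outwards over one of the three branches at $o$. Transporting it to the other two makes it $\langle\rho\rangle$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Let $(t_1,t_2,t_3)=(1,\rho,\sigma\rho^2)$ and $\gamma_i=t_i^{-1}$. These rotations generate $\Gamma$, which is dense by Lemma~\ref{Lem:FreeProduct}.

On $X_0$, let $A$ be the union of the edges in the matching from Proposition~\ref{Prop:Matching}. On every other orbit, let $A$ be a set chosen as in Lemma~\ref{Lem:Orbits}. The Axiom of Choice is used only inside the null set $\Sph\setminus X_0$, so $A$ is measurable. Since $A$ is $\sigma$-invariant, the function $f=1_A$ satisfies
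$$f(x)+f(\rho x)+f(\sigma\rho^2x)=f(x)+f(\rho x)+f(\rho^2x).$$
The right-hand side is $0$ at $\pm N$ and $1$ everywhere else. This proves (1). For (2), replace $f$ on the orbits of $\pm N$ by the functions from Lemma~\ref{Lem:Integer}.
\end{proof}

\section{Obstructions at the poles}\label{sec:Poles}

\subsection{Rotations of order three}

The first obstruction comes from a monotonicity property of $\{0,1\}$-valued solutions, which the function in Lemma~\ref{Lem:Integer} does not share.

\begin{lem}\label{Lem:Monotone}
Let $f=1_A$ be a solution for $(1,a,b)$, where $a$ has order three. Then $s=ba$ satisfies $sA\subseteq A$ and has infinite order.
\end{lem}
\begin{proof}
Substituting $x=ay$ in \eqref{eq:normal} gives
$$f(sy)=1-f(ay)-f(a^{-1}y).$$
If $y\in A$, then $ay,a^{-1}y\notin A$, so $sy\in A$. Now let $z$ be a fixed point of $a$. Then $f(sz)=1-2f(z)$, which forces $z\notin A$ and $sz\in A$. Hence $s^nz\in A$ for all $n\geq1$, and so $s^nz\neq z$.
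\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
After renumbering, we may assume that $a=t_2t_1^{-1}=\gamma_2^{-1}\gamma_1$ has order three. Suppose that $A$ is measurable and gives a partition. Then $1_A$ is a solution for $(1,a,t_3t_1^{-1})$. By Lemma~\ref{Lem:Monotone} there is a rotation $s$ of infinite order with $sA\subseteq A$. As $s$ preserves $\mu$, it lies in $K(A)$. This contradicts Lemma~\ref{Lem:Zonal}.
\end{proof}

\subsection{Symmetric triples}

The rest of the paper is devoted to the following result, in which the pieces are arbitrary sets.

\begin{thm}\label{Thm:Algebraic}
Let $F$ and $K$ be finite subgroups of $\SO$ such that $F_0=F\cap K$ has index three in $F$ and index at most two in $K$. Let $c_1,c_2,c_3$ represent the right cosets of $F_0$ in $F$, and let $t_i\in Kc_i$. Then there is no solution for $(t_1,t_2,t_3)$.
\end{thm}

We argue by contradiction, and we begin with some reductions. Suppose that $f$ is a solution, and write $t_i=k_ic_i$ with $k_i\in K$. Two of the $k_i$, say $k_1$ and $k_2$, lie in the same coset $gF_0$ with $g\in K$. Multiplying the triple on the left by $g^{-1}$ and on the right by a suitable element of $F$, we may assume that it has the form
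\begin{equation}\label{eq:form}
(1,a,b),\qquad b=kc,\qquad k\in K,\qquad F=F_0\sqcup F_0a\sqcup F_0c .
\end{equation}
By Lemma~\ref{Lem:Finite}, we have $k\notin F_0$, and the group $\langle F,K\rangle$ is infinite and preserves no line. Note that $k$ normalizes $F_0$ and that $k^2\in F_0$.

\begin{lem}\label{Lem:List}
The pair $(F,F_0)$ is one of $(C_3,1)$, $(D_3,D_1)$, $(D_6,D_2)$ and $(S_4,D_4)$.
\end{lem}
\begin{proof}
The finite rotation groups with a subgroup of index three give the pairs $(C_{3m},C_m)$, $(D_{3m},D_m)$, $(A_4,D_2)$ and $(S_4,D_4)$. For $C_{3m}$ with $m\geq2$ and for $D_{3m}$ with $m\geq3$, the normalizer of $F_0$ in $\SO$ preserves the principal axis of $F$. For $A_4$, this normalizer is a copy of $S_4$ containing $F$. In these cases $\langle F,K\rangle$ would preserve a line or be finite.
\end{proof}

\begin{lem}\label{Lem:Involutions}
We may assume in \eqref{eq:form} that $a$ is not an involution.
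\end{lem}
\begin{proof}
Let $S=\{s\in F_0\mid f\circ s=f\}$. Then $f$ is a solution for $(1,a',b)$ for every $a'\in Sa$, and this triple again has the form \eqref{eq:form}.

Suppose that $a'\in Sa$ is an involution. Comparing \eqref{eq:normal} at $x$ and at $a'x$ gives $f(ba'x)=f(bx)$, so $ba'b^{-1}$ preserves $f$. Right multiplication by $a'$ exchanges the cosets $F_0$ and $F_0a$, so it fixes $F_0c$. Hence $ca'c^{-1}\in F_0$, and therefore $ba'b^{-1}\in F_0$. We conclude that $ba'b^{-1}\in S\setminus\{1\}$. Conjugation is injective and $\abs{Sa}=\abs{S}$, so the elements of $Sa$ cannot all be involutions.
\end{proof}

By Lemmas~\ref{Lem:List} and~\ref{Lem:Involutions} there are three cases: $a$ has order three, or $a$ has order six and $F=D_6$, or $a$ has order four and $F=S_4$. The first two are short.

\begin{lem}\label{Lem:ThreeSix}
The order of $a$ is neither three nor six.
\end{lem}
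\begin{proof}
In both cases the cosets $F_0$, $F_0a$ and $F_0a^2$ are distinct. After changing $k$ by an element of $F_0$, we may thus assume $c=a^2$. If $a$ has order three, then $ba=k$ has finite order, contrary to Lemma~\ref{Lem:Monotone}.

Let $a$ have order six, with fixed points $\pm z$. Equation \eqref{eq:normal} at these points reads $2f(\pm z)+f(\pm kz)=1$. Hence, with $y=kz$,
$$f(z)=f(-z)=0,\qquad f(y)=f(-y)=1 .$$
The rotation $k$ permutes the three axes of $F_0=D_2$, and it does not preserve the axis of $a$, because $\langle F,K\rangle$ preserves no line. As $k^2\in F_0$, we get $y\perp z$ and $ky=\pm z$. In particular, $a^{-3}y=-y$.

Now $f(y)=1$ forces $f(a^{-1}y)=0$, and $f(a^{-3}y)=1$ forces $f(a^{-2}y)=0$. So at $x=a^{-2}y$ the left-hand side of \eqref{eq:normal} is
$$f(a^{-2}y)+f(a^{-1}y)+f(ky)=0,$$
a contradiction.
\end{proof}

\subsection{The octahedral case}

It remains to treat the case where $F$ is the rotation group of the octahedron with vertex set $V=\{\pm e_1,\pm e_2,\pm e_3\}$. We choose coordinates so that $F_0$ is the stabilizer of the $e_3$-axis and $a$ is a quarter-turn about $e_2$.

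Since $a^2\in F_0$, right multiplication by $a$ exchanges $F_0$ and $F_0a$ and fixes $F_0c$. Thus $r=cac^{-1}$ lies in $F_0$. It is a quarter-turn about $e_3$, and $ce_2=\pm e_3$. The rotation $k$ normalizes $F_0$, so it preserves the $e_3$-axis and normalizes $\langle r\rangle$. Moreover $k^2\in\langle r\rangle$, because $k^2$ lies in $F_0$ and fixes $e_3$.

\begin{defi}
For perpendicular $u,v\in V$, let $g_{u,v}\in F$ be the unique rotation with $g_{u,v}u=e_3$ and $g_{u,v}v=e_2$. The \emph{pattern} of a point $z\in\Sph$ is
$$\Pi_z=\{(u,v)\mid f(g_{u,v}z)=1\}.$$
Its \emph{row} $u$ is the set $\{v\mid(u,v)\in\Pi_z\}$, and its \emph{column} $v$ is the set $\{u\mid(u,v)\in\Pi_z\}$. For a coordinate axis $\ell$, the rows and columns \emph{on $\ell$} are those indexed by the two vertices on $\ell$.
\end{defi}

The pattern of $gz$, for $g\in F$, is a rotated copy of $\Pi_z$. Multiplying $g_{u,v}$ on the left by $r$ keeps $u$ and turns $v$ about $u$ by a right angle. Multiplying it by $a$ keeps $v$ and turns $u$ about $v$. So the rows record the values of $f$ along $\langle r\rangle$-orbits, and the columns record them along $\langle a\rangle$-orbits.

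\begin{lem}\label{Lem:Patterns}
Patterns have the following properties.
\begin{enumerate}
\item No column contains two perpendicular vertices. Every row is empty, consists of two perpendicular vertices, or is \emph{full}, that is, has four elements.
\item For every pattern $\Pi$ and every axis $\ell$ there are a pattern $\Pi'$ and an axis $\ell'$ with the following property. If the columns of $\Pi$ on $\ell$ have sizes $m_1,m_2$, then the rows of $\Pi'$ on $\ell'$ have sizes $4-2m_1,4-2m_2$, and the same holds with $(\Pi,\ell)$ and $(\Pi',\ell')$ exchanged.
\item If a pattern has a full row or an empty column, then it has exactly eight elements.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The statement about columns says that $f(x)+f(ax)\leq1$. Given $w\in\Sph$, put $x=c^{-1}w$. Then $ba^jx=kr^jw$, so \eqref{eq:normal} gives
\begin{equation}\label{eq:transfer}
f(kr^jw)=1-f(a^jx)-f(a^{j+1}x)\qquad(j\in\Z/4\Z).
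\end{equation}
The cyclic sequence $(f(a^jx))_j$ has no ones, a single one, or two opposite ones. Accordingly, the left-hand side has four ones, two consecutive ones, or no ones. Since $kr^jw=r^{\pm j}kw$ and $kw$ is an arbitrary point, this describes all rows.

(2) Put $R(w)=\sum_jf(r^jw)$ and $C(w)=\sum_jf(a^jc^{-1}w)$, where $j$ runs over $\Z/4\Z$. Both functions are invariant under $r$, and \eqref{eq:transfer} gives
$$R(kw)=4-2C(w).$$
Fix $\tau\in F_0\setminus\langle r\rangle$. The rows of $\Pi_w$ on the $e_3$-axis have sizes $R(w)$ and $R(\tau w)$. Since $ce_2=\pm e_3$, its columns on that axis have sizes $C(w)$ and $C(\tau w)$.

Given $\Pi_z$ and $\ell$, choose $g\in F$ taking $\ell$ to the $e_3$-axis, and put $w=gz$. Let $\Pi'=\Pi_{kw}$, and let $\ell'$ be the $e_3$-axis. As $\tau k\in k\langle r\rangle\tau$, we have $R(\tau kw)=4-2C(\tau w)$. This proves the first assertion. The second follows by applying it to $kw$ in place of $w$, because $k^2\in\langle r\rangle$.

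(3) Suppose that row $u$ is full, and let $u'\perp u$. For each of the two vertices $v$ perpendicular to both $u$ and $u'$, column $v$ contains $u$ and hence does not contain $u'$. So row $u'$ is contained in $\{u,-u\}$, and it is empty by (1). It follows that the columns $\pm u$ are empty as well.

Thus in either case there is an empty column, on an axis $\ell$ say. By (2), the pattern $\Pi'$ has a full row on $\ell'$. By what we have just shown, both of its columns on $\ell'$ are empty. By (2) again, both rows of $\Pi$ on $\ell$ are full. Its other four rows are then empty.
\end{proof}

For a pattern $\Pi$ and an axis $\ell$, let $2n_\ell$ be the total size of the two rows on $\ell$, and let $h=\abs{\Pi}/2$ be the sum of the three integers $n_\ell$. By Lemma~\ref{Lem:Patterns}(1), a row which is not on $\ell$ has exactly half of its elements on $\ell$. So the two columns on $\ell$ have total size $h-n_\ell$.

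Let $h'$ and $n'$ be the corresponding numbers for $(\Pi',\ell')$. Lemma~\ref{Lem:Patterns}(2) gives $n'=4-(h-n_\ell)$ and $n_\ell=4-(h'-n')$, that is,
\begin{equation}\label{eq:neighbour}
h'=8-h,\qquad n'=n_\ell+4-h .
\end{equation}
By Lemma~\ref{Lem:Patterns}(3), a pattern with $h\neq4$ has no full row and no empty column. Hence
\begin{equation}\label{eq:bounds}
h\neq4\quad\Longrightarrow\quad n_\ell\leq2\ \text{ and }\ h-n_\ell\geq2\ \text{ for every axis }\ell .
\end{equation}
Summing the last inequality over the three axes shows that every pattern has $h\geq3$.

\begin{proof}[Proof of Theorem~\ref{Thm:Algebraic}]
By Lemma~\ref{Lem:ThreeSix} only the octahedral case is left. Let $z=(1,1,1)/\sqrt3$. This point is fixed by the cyclic permutation of the coordinates, which lies in $F$. So the three numbers $n_\ell$ of $\Pi_z$ are equal, and $h$ is a multiple of $3$. Both $h$ and $h'=8-h$ are at least $3$. It follows that $h=3$ and $h'=5$.

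By \eqref{eq:bounds}, a pattern with $h=5$ has the numbers $n_\ell=1,2,2$ in some order. Apply \eqref{eq:neighbour} to it along the axis with $n_\ell=1$. We obtain a pattern with $h=3$ in which one of the numbers $n_\ell$ is $0$. The other two have sum $3$, so one of them is at least $2$. For that axis $h-n_\ell\leq1$, which contradicts \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Write the pieces as $\gamma_iA$ with $\gamma_1=1$. The group $K=K(A)$ is finite by Lemma~\ref{Lem:Zonal}. The stabilizer of the first piece in $F$ is $F_0=F\cap K$. It has index at most three in $F$, so $F$ is finite too.

Assume that $F$ is transitive on the pieces, so that $[F:F_0]=3$. Choose $c_i\in F$ such that $c_i\gamma_iA$ equals $A$ modulo null sets. The elements $c_i$ represent the three right cosets of $F_0$, and $t_i=\gamma_i^{-1}$ lies in $Kc_i$. As $1_A$ is a solution for $(t_1,t_2,t_3)$, Theorem~\ref{Thm:Algebraic} shows that $[K:F_0]\geq3$. Therefore $\abs{K}\geq3\abs{F_0}=\abs{F}$.
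\end{proof}

\begin{rem}
The triple $(1,\rho,\sigma\rho^2)$ of section~\ref{sec:Matchings} satisfies the hypotheses of Theorem~\ref{Thm:Algebraic} with $F=\langle\rho\rangle$ and $K=\langle\sigma\rangle$. So for these rotations no set, measurable or not, gives a partition of the whole sphere, and the values outside $\{0,1\}$ in Theorem~\ref{Thm:A}(2) cannot be avoided.
\end{rem}

\end{document}
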